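\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}

\title{Hyperfinite linear representations and amenable skew fields:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elek proved a linear analogue of Schramm's theorem on hyperfinite graph
limits: a sequence of representations over a finite field that converges to
a skew field is hyperfinite if and only if the skew field is amenable.
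We give a short, self-contained proof by elementary linear algebra. Both
implications come from counting the solutions of a system of linear
equations attached to a single almost invariant subspace.
\end{abstract}
\footnotesize
\tableofcontents
\normalsize

\section{Introduction}
\noindent{\bf Schramm's Theorem.}
A sequence of finite graphs of bounded degree is hyperfinite if its members
can be cut into pieces of bounded size by deleting an arbitrarily small
proportion of the edges. For sequences that converge in the sense of
Benjamini and Schramm \cite{Benjamini}, this property can be read off from
the limit. Namely, Schramm \cite{Schramm} showed that the sequence is
hyperfinite exactly when its limit is.

\vskip 0.2in
\noindent{\bf Linear representations.}
Elek \cite{Elek} built a parallel theory for representations of a free group
over a finite field, with convergence measured by normalized ranks. When the
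limiting ranks are integers, the limit is a representation in a skew field
$D$. The main result of \cite{Elek} is that the sequence is then hyperfinite
if and only if $D$ is amenable.

His proof first makes $D$ act approximately on the finite dimensional
spaces. To this end $D$ is embedded in a rank ultraproduct of matrix
algebras, by means of Cohn's theory of rational closures and universal
localizations, and the embedding is lifted to a sofic approximation. One
implication follows from a tiling theorem for such approximations. For the
other, almost invariant subspaces are moved to where the approximation is
multiplicative, and a second ultraproduct carries them into some $D^m$.
There they contradict an expansion theorem for the spaces $D^m$, quoted from
\cite{Elek2006}.

Related later results also work with sofic approximations. Elek
\cite{Elek2017} obtained a version of the first implication for
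representations of finite dimensional algebras. Bachner \cite{Bachner} proved
a tiling theorem over arbitrary fields, which shows that linear sofic
representations of amenable domains are hyperfinite. He leaves the converse
open in his setting.

\vskip 0.2in
\noindent{\bf Tiles as systems of equations.}
In our proof $D$ never acts on a finite dimensional space. The way the
generators move a subspace $V$ is recorded by finitely many linear equations
over the group algebra, and each copy of $V$ in another representation is a
solution. Convergence of ranks says precisely that the normalized dimension
of the solution space tends to its dimension over $D$. If $V$ lies in $D$,
this gives enough solutions to tile greedily. Conversely, if $V$ occurs as a
tile with positive density, there is a non-zero solution in $D$. By first
shrinking the tiles to minimal ones, we ensure that \emph{any} non-zero
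solution yields an almost invariant subspace of $D$. So we need no
ultraproducts, localizations or sofic approximations, and no expansion
theorem for $D^m$.

Three elementary devices are taken from \cite{Elek} and proved again here:
the greedy counting of its Section 9, and, from its Section 12, the sorting
of tiles into finitely many types and the reduction of amenability to the
generators. Lemma \ref{solutions} is the simplest case of an observation in
\cite[Section 3]{Elek2017}. Lemma \ref{minimal} is the usual slope argument
from the stability theory of quiver representations \cite{King}. See
\cite{Reineke} for the relation of that theory to dimension expansion, and
\cite{Greenfeld} for another use of extremal almost invariant subspaces.

\section{Definitions and results}
Throughout, $\cK$ is a finite field with $q$ elements and $\F_r$ is the free
group on $\gamma_1,\dots,\gamma_r$. Subspaces, linear maps and dimensions are
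over $\cK$ unless indicated otherwise. A \emph{module} is a left
$\cK\F_r$-module. We consider representations
$\theta_k:\F_r\to GL(n_k,\cK)$, $n_k\geq 1$, and write $M_k=\cK^{n_k}$ for
the corresponding modules.

Let $D$ be a skew field with $\cK$ in its center. A homomorphism
$\theta:\F_r\to D^{\times}$ makes $D$ a module by left multiplication. It is
\emph{generating} if no proper sub-skew field of $D$ contains $\cK$ and all
the $\theta(\gamma_i)$. We extend $\theta_k$ and $\theta$ to matrices over
$\cK\F_r$. The rank $\rk_D$ of a matrix over $D$ is the dimension of the
right $D$-span of its columns.

\begin{defin}
The sequence $\{\theta_k\}^\infty_{k=1}$ is \emph{convergent} if
$\Rank(\theta_k(A))/n_k$ has a limit for every square matrix $A$ over
$\cK\F_r$. It satisfies the \emph{Atiyah condition} if all these limits are
integers. We call $\theta$ a \emph{limit} of the sequence if for every such
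$A$
\begin{equation}\label{limit}
\lim_{k\to\infty}\frac{\Rank(\theta_k(A))}{n_k}=\rk_D(\theta(A))\,.
\end{equation}
\end{defin}

\noindent
For a finite dimensional subspace $V$ of a module, put
$$V^+=V+\sum^r_{i=1}\gamma_iV\,.$$
We say that $V$ is \emph{$\e$-F{\o}lner} if $\dim V^+<(1+\e)\dim V$. Note that
this forces $V\neq 0$.

\begin{defin}\label{hyperfinite}
The sequence $\{\theta_k\}^\infty_{k=1}$ is \emph{hyperfinite} if for each
$0<\e<1$ there is a constant $K_\e>0$ such that every $M_k$ contains
$\e$-F{\o}lner subspaces $V^k_1,\dots,V^k_{t_k}$, called \emph{tiles}, with the
following properties.
\begin{itemize}
\item Each tile has dimension at most $K_\e$.
\item The subspaces $(V^k_1)^+,\dots,(V^k_{t_k})^+$ are independent.
\item The dimensions of the tiles add up to at least $(1-\e)n_k$.
\end{itemize}
\end{defin}

\begin{defin}
The skew field $D$ is \emph{amenable} if, given $\e>0$ and a finite
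dimensional subspace $E\subset D$ containing $1$, some finite dimensional
subspace $V\subset D$ satisfies $\dim EV<(1+\e)\dim V$. Here $EV$ is the span
of the products $ev$, $e\in E$, $v\in V$.
\end{defin}

\begin{theorem}[Elek, Theorem 3 of \cite{Elek}]\label{main}
Suppose that $\{\theta_k\}^\infty_{k=1}$ is convergent and satisfies the
Atiyah condition, and let $\theta:\F_r\to D^\times$ be its generating limit.
Then the sequence is hyperfinite if and only if $D$ is amenable.
\end{theorem}

\noindent
The statement refers to the fact that such a sequence has a generating limit
in a skew field, unique up to isomorphism \cite[Theorem 2]{Elek}. This fact
serves only to name $D$. From now on we assume just that $\theta$ is
generating and that (\ref{limit}) holds. In particular, we do not assume that
$n_k\to\infty$. The two implications are Propositions \ref{amenable} and
\ref{nonamenable}.

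\section{Local homomorphisms}
Here we restate (\ref{limit}) in terms of linear equations and attach a
system of equations to each subspace. Let $\Sigma$ be a finite system of
equations of the form $a_1x_1+\dots+a_mx_m=0$, where $a_l\in\cK\F_r$. For a
module $N$, let $\Sigma(N)\subset N^m$ be its space of solutions. As the
coefficients act on the left, $\Sigma(D)$ is a right $D$-vector space.

\begin{lemma}\label{solutions}
For every such system,
$$\lim_{k\to\infty}\frac{\dim\Sigma(M_k)}{n_k}=\dim_D\Sigma(D)\,.$$
\end{lemma}
\begin{proof}
Let $A$ be the coefficient matrix. Zero rows and columns do not affect ranks,
so (\ref{limit}) holds for $A$ even if it is not square. It remains to note
that
$$\dim\Sigma(M_k)=mn_k-\Rank(\theta_k(A))\,,\qquad
\dim_D\Sigma(D)=m-\rk_D(\theta(A))$$
by the rank-nullity theorem.
\end{proof}

\begin{defin}
Let $V$ be a non-zero finite dimensional subspace of a module. A
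\emph{local homomorphism} from $V$ to a module $N$ is a linear map
$f:V^+\to N$ such that $f(\gamma_iv)=\gamma_if(v)$ for all $v\in V$ and
$1\leq i\leq r$. These maps form a vector space $H(V,N)$. For $w\in V^+$,
those with $f(w)=0$ form a subspace $H_w(V,N)$.
\end{defin}

\noindent
Directly from the definition, for $f\in H(V,N)$ and any subspace $Z\subset V$,
\begin{equation}\label{plus}
f(Z^+)=f(Z)^+\,.
\end{equation}
Choose a basis $e_1,\dots,e_s$ of $V$, extend it to a basis $e_1,\dots,e_m$
of $V^+$, and write $\gamma_ie_j=\sum_l c_{ijl}e_l$ for $j\leq s$, where
$c_{ijl}\in\cK$. A linear map $f:V^+\to N$ is a local homomorphism exactly
when the vectors $x_l=f(e_l)$ solve the system
\begin{equation}\label{system}
\Sigma_V:\qquad \gamma_ix_j-\sum^m_{l=1}c_{ijl}x_l=0
\qquad(1\leq i\leq r,\ 1\leq j\leq s)\,.
\end{equation}
Thus we may identify $H(V,N)$ with $\Sigma_V(N)$. The condition $f(w)=0$ is
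one more linear equation in the $x_l$. Hence Lemma \ref{solutions} applies
both to $H(V,\cdot)$ and to $H_w(V,\cdot)$.

\section{Amenable limit fields}
In this section we tile the modules $M_k$ by copies of one F{\o}lner subspace
of $D$.

\begin{propo}\label{amenable}
If $D$ is amenable, then $\{\theta_k\}^\infty_{k=1}$ is hyperfinite.
\end{propo}

\noindent
The next lemma finds room for a new copy as long as $M_k$ is not nearly full.

\begin{lemma}\label{room}
Let $0\neq V\subset D$ be a finite dimensional subspace and let $\delta>0$.
There is a constant $L$ with the following property. If $n_k>L$ and
$U\subset M_k$ is a subspace with $\dim U\leq(1-\delta)n_k$, then some
$f\in H(V,M_k)$ is injective and satisfies $f(V^+)\cap U=0$.
\end{lemma}
\begin{proof}
Let $0\neq w\in V^+$. The inclusion $V^+\to D$ is a local homomorphism that
does not vanish at $w$, so
$$\dim_DH(V,D)-\dim_DH_w(V,D)\geq 1\,.$$
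Since $V^+$ is a finite set, Lemma \ref{solutions} gives $k_0$ such that for
all $k>k_0$ and all $0\neq w\in V^+$,
$$\dim H(V,M_k)-\dim H_w(V,M_k)\geq(1-\delta/2)n_k\,.$$
Put $m=\dim V^+$ and $L=\max(2m/\delta,n_1,\dots,n_{k_0})$. If $n_k>L$, then
$k>k_0$, and the subspace $B_w=\{f\in H(V,M_k)\mid f(w)\in U\}$ satisfies
\begin{align*}
\dim B_w&\leq\dim H_w(V,M_k)+\dim U\\
&\leq\dim H(V,M_k)-\delta n_k/2<\dim H(V,M_k)-m\,.
\end{align*}
So each of the $q^m-1$ sets $B_w$ contains less than a $q^{-m}$ fraction of
$H(V,M_k)$, and some $f$ lies in none of them. Then $f(w)\notin U$ for every
$w\neq 0$, which gives both assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{amenable}]
Let $0<\e<1$ and $\delta=\e/2$. Amenability, applied to
$E=\Span\{1,\theta(\gamma_1),\dots,\theta(\gamma_r)\}$, gives a
$\delta$-F{\o}lner subspace $V\subset D$. Take $L$ from Lemma \ref{room} and put
$K_\e=\max(L,\dim V)$.

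If $n_k\leq L$, we use $M_k$ itself as the only tile. If $n_k>L$, we apply
the lemma repeatedly, with $U$ the sum of the images found so far, until
$\dim U>(1-\delta)n_k$. This produces injective local homomorphisms
$f_1,\dots,f_t$ with independent images, where $t\dim V^+>(1-\delta)n_k$.
Put $V^k_j=f_j(V)$. By (\ref{plus}) we have $(V^k_j)^+=f_j(V^+)$. Hence the
$(V^k_j)^+$ are independent, and each $V^k_j$ is $\delta$-F{\o}lner of dimension
$\dim V$. Finally,
\[
\sum^t_{j=1}\dim V^k_j=t\dim V>\frac{1-\delta}{1+\delta}\,n_k
\geq(1-\e)n_k\,.\qedhere
\]
\end{proof}

\section{Non-amenable limit fields}
We complete the proof of Theorem \ref{main} with the converse implication.

\begin{propo}\label{nonamenable}
If $D$ is not amenable, then $\{\theta_k\}^\infty_{k=1}$ is not hyperfinite.
\end{propo}

\noindent
We use two lemmas. The first says that amenability can be tested on the
generators, and its proof follows \cite[Section 12]{Elek}.

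\begin{lemma}\label{generators}
If $D$ contains an $\e$-F{\o}lner subspace for every $\e>0$, then $D$ is
amenable.
\end{lemma}
\begin{proof}
For a finite dimensional subspace $0\neq V\subset D$ and $a\in D$, let
$$\partial_V(a)=\frac{\dim(V+aV)}{\dim V}-1\,.$$
Given $a,b\in D$, write $V+aV=V\oplus X$ and $V+bV=V\oplus Y$. Then
$(a+b)V\subset V+X+Y$ and $abV\subset V+X+aY$. If $a\neq 0$, then also
$a(V+a^{-1}V)=V+aV$. Therefore
$$\partial_V(a+b),\ \partial_V(ab)\leq\partial_V(a)+\partial_V(b)\,,\qquad
\partial_V(a^{-1})=\partial_V(a)\,.$$
For each $n\geq 1$ pick a $\frac1n$-F{\o}lner subspace $V_n\subset D$. The set of
all $a\in D$ with $\partial_{V_n}(a)\to 0$ contains $\cK$ and the
$\theta(\gamma_i)$, and it is closed under sums, products and inverses. As
$\theta$ is generating, this set is $D$. So for any subspace $E\subset D$
with basis $a_1,\dots,a_p$,
\[
\frac{\dim EV_n}{\dim V_n}\leq 1+\sum^p_{l=1}\partial_{V_n}(a_l)
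\longrightarrow 1\,.\qedhere
\]
\end{proof}

\noindent
Call an $\e$-F{\o}lner subspace \emph{minimal} if none of its proper subspaces
is $\e$-F{\o}lner. Every $\e$-F{\o}lner subspace contains a minimal one.

\begin{lemma}\label{minimal}
If $V$ is a minimal $\e$-F{\o}lner subspace of a module and
$0\neq f\in H(V,N)$, then $f(V)$ is an $\e$-F{\o}lner subspace of $N$.
\end{lemma}
\begin{proof}
Let $Z=V\cap\Ker f$. By (\ref{plus}), $f$ vanishes on $Z^+$. Since $f\neq 0$,
it follows that $Z\neq V$, so $\dim Z^+\geq(1+\e)\dim Z$ by minimality. Hence
\begin{align*}
\dim f(V)^+=\dim f(V^+)&\leq\dim V^+-\dim Z^+\\
&<(1+\e)(\dim V-\dim Z)=(1+\e)\dim f(V)\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonamenable}]
By Lemma \ref{generators}, there is $0<\e<1$ such that $D$ has no
$\e$-F{\o}lner subspace. Suppose that tiles $V^k_1,\dots,V^k_{t_k}$ as in
Definition \ref{hyperfinite} exist for this $\e$. Then for every $k$,
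\begin{equation}\label{many}
\frac{t_k}{n_k}\geq\frac{1-\e}{K_\e}\,.
\end{equation}
Replace each tile by a minimal $\e$-F{\o}lner subspace of it. There are still
$t_k$ independent tiles in $M_k$, and each tile $V$ satisfies
$\dim V^+<2K_\e$.

Attach to each tile $V$ a system $\Sigma_V$ as in (\ref{system}). These
systems have bounded size and the $c_{ijl}$ lie in the finite field $\cK$.
So the systems that occur, for all $k$ together, form a finite set $\cS$.
By Lemma \ref{minimal} and the choice of $\e$, no tile has a non-zero local
homomorphism to $D$. That is, $\Sigma(D)=0$ for all $\Sigma\in\cS$.

On the other hand, a tile $V\subset M_k$ with $\Sigma_V=\Sigma$ provides the
solution $(e_1,\dots,e_m)\in\Sigma(M_k)$, namely the chosen basis of $V^+$.
For fixed $k$ and $\Sigma$ these solutions are linearly independent, because
their first coordinates are non-zero vectors of independent tiles. By Lemma
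\ref{solutions},
$$\frac{t_k}{n_k}\leq\sum_{\Sigma\in\cS}\frac{\dim\Sigma(M_k)}{n_k}
\longrightarrow\sum_{\Sigma\in\cS}\dim_D\Sigma(D)=0\,,$$
contradicting (\ref{many}).
\end{proof}

\vskip 0.1in
\noindent{\bf Remark.} We never used that the $\gamma_i$ are invertible or
free. The same proof therefore works with $\cK\F_r$ replaced by any unital
$\cK$-algebra generated by $\gamma_1,\dots,\gamma_r$, provided that
(\ref{limit}) holds for a generating homomorphism into a skew field.

\begin{thebibliography}{9}
\bibitem{Bachner} B. Bachner,
\emph{Linear sofic representations of amenable algebras},
arXiv:2602.05039 (2026).

\bibitem{Benjamini} I. Benjamini and O. Schramm,
\emph{Recurrence of distributional limits of finite planar graphs},
Electron. J. Probab. {\bf 6} (2001), no. 23.

\bibitem{Elek2006} G. Elek,
\emph{The amenability and non-amenability of skew fields},
Proc. Amer. Math. Soc. {\bf 134} (2006), 637--644.

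\bibitem{Elek} G. Elek,
\emph{Convergence and limits of linear representations of finite groups},
J. Algebra {\bf 450} (2016), 588--615; arXiv:1406.5032.
Numbering refers to the arXiv version.

\bibitem{Elek2017} G. Elek,
\emph{Infinite dimensional representations of finite dimensional algebras
and amenability}, Math. Ann. {\bf 369} (2017), 397--439; arXiv:1512.03959.

\bibitem{Greenfeld} B. Greenfeld,
\emph{Amenability is not sensitive to the base field},
arXiv:2608.08161 (2026).

\bibitem{King} A. D. King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford Ser. (2) {\bf 45} (1994), 515--530.

\bibitem{Reineke} M. Reineke,
\emph{Dimension expanders via quiver representations},
arXiv:2202.07334 (2022).

\bibitem{Schramm} O. Schramm,
\emph{Hyperfinite graph limits},
Electron. Res. Announc. Math. Sci. {\bf 15} (2008), 17--23.
\end{thebibliography}
\end{document}
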